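\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator*{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Trivial zeros of zeta functions of compact homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

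\begin{abstract}
Let $G$ be a compact semisimple Lie group and $H$ any closed subgroup. We prove that the Dirichlet series counting the constituents of $L^2(G/H)$ by dimension vanishes at negative odd integers to order at least $\rk G-\rk H$. This follows from a general law for representations with piecewise quasi-polynomial multiplicities: the order is at least the codimension of the support of the character, and is equal to it after inserting a generic Casimir operator. The corresponding Taylor coefficient is a polynomial of that degree in $\pi$ and derivatives of Dirichlet $L$-functions at their trivial zeros. Both parts of Au's vanishing theorem for Witten zeta functions are special cases.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact, connected, simply-connected Lie group. Its \textit{Witten zeta function} is $\zeta_G(s):=\sum_\rho(\dim\rho)^{-s}$, summed over the irreducible representations of $G$. Kurokawa and Ochiai \cite{KO} conjectured that $\zeta_G(-2)=0$; the $p$-adic analogue is treated in \cite{GJK}. Au \cite{Au} proved much more. The order of $\zeta_G(s)$ is at least the rank of $G$ at negative even integers, and at least the number of odd degrees of the Weyl group at negative odd integers. He conjectured that both bounds are attained, and expressed the corresponding Taylor coefficients through Hurwitz zeta values.

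For an $L$-function, the order of a trivial zero is the dimension of a natural object. We ask what the orders measure here. For a finite group, $\zeta_G(-2)$ is the dimension of the regular representation, which suggests letting the representation vary. To $X=\bigoplus_\rho m_X(\rho)\rho$, with finite multiplicities, we attach
$$\zeta_X(s):=\sum_\rho\frac{m_X(\rho)}{(\dim\rho)^s},$$
as Kionke and Klopsch \cite{KK} did for profinite groups. Thus $\zeta_X(-1)$ is a regularized dimension of $X$.

Let $H$ be a closed subgroup, not necessarily connected, and $\tau\ne0$ a finite-dimensional representation of $H$. We write $\zeta_{G/H,\tau}$ for the zeta function of $\Ind_H^G\tau$, the space of sections of a homogeneous vector bundle on $G/H$. By passing to the universal cover, this includes the homogeneous spaces of all compact connected semisimple groups. Let $K\subset G$ be the fixed group of a Chevalley involution. Then $\rk G-\rk K$ is the number of odd degrees of the Weyl group.

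\begin{theorem}\label{thm:hom}
The function $\zeta_{G/H,\tau}(s)$ extends meromorphically to $\C$ and is holomorphic at negative integers. For a positive integer $m$,
$$\ord_{s=-m}\zeta_{G/H,\tau}(s)\ge\begin{cases}\rk G-\rk H& m\text{ odd},\\ \rk G-\rk H-\rk K& m\text{ even}.\end{cases}$$
\end{theorem}

For $H=1$ and $\tau=1$ the series is $\zeta_G(s-1)$, and we obtain Au's bounds at $s=-2,-3,\dots$. In general, $\rk G-\rk H$ is a homotopy invariant of $G/H$, namely the sum of the ranks of its odd homotopy groups minus that of the even ones. For our groups, the Kurokawa--Ochiai conjecture thus reflects the vanishing of the Euler characteristic of $G$:

\begin{corollary}\label{cor:euler}
We have $\zeta_{G/H,\tau}(-1)=0$ for all $\tau$ if and only if $G/H$ has Euler characteristic $0$.
\end{corollary}

Our second result identifies the mechanism behind these zeros and shows that it is sharp. Call $X$ \textit{piecewise quasi-polynomial} if $m_X$, as a function of the highest weight, is a finite sum of quasi-polynomials multiplied by indicator functions of rational polyhedra. Complex linear combinations of characters act on multiplicity functions by tensor product. The \textit{support} of $X$ is the common zero set, in the complexified maximal torus, of those combinations which annihilate $X$. Let $c(X)$ be its codimension.

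A \textit{Casimir operator} $z$ is any element of the centre of the complex enveloping algebra of $G$. It acts on $\rho$ by a scalar $z(\rho)$, and we put
$$\zeta_X(s;z):=\sum_\rho\frac{m_X(\rho)z(\rho)}{(\dim\rho)^s}.$$

\begin{theorem}\label{thm:exact}
Let $X\neq0$ be piecewise quasi-polynomial. Then every $\zeta_X(s;z)$ extends meromorphically to $\C$, and for every odd positive integer $m$,
$$\min_z\ \ord_{s=-m}\zeta_X(s;z)=c(X).$$
\end{theorem}

So for each $m$ the order equals $c(X)$ for all $z$ outside a hyperplane. The theorem applies to $\Ind_H^G\tau$, where $c=\rk G-\rk H$. It also applies to the sum $X_{\rm all}$ of all irreducible representations, where $c=\rk G-\rk K$ (Proposition \ref{prop:examples}). Taking $X=L^2(G)$ and $X=X_{\rm all}$ gives the following.

\begin{corollary}\label{cor:witten}
For every positive integer $m$,
$$\min_z\ \ord_{s=-m}\sum_\rho\frac{z(\rho)}{(\dim\rho)^s}=\begin{cases}\rk G& m\text{ even},\\ \rk G-\rk K& m\text{ odd}.\end{cases}$$
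\end{corollary}

This contains all of Au's bounds. His conjecture is the further assertion that the particular choice $z=1$ attains the minimum, which we do not decide here.

Our third result says that, to order $c(X)$, the function $\zeta_X(s)$ resembles a combination of products of $c(X)$ Dirichlet $L$-functions, each taken at a trivial zero.

\begin{theorem}\label{thm:lead}
Let $X$ and $m$ be as in Theorem \ref{thm:exact}, and let $c=c(X)$. Then $\zeta_X^{(c)}(-m)$ is the value of a homogeneous polynomial of degree $c$, with algebraic coefficients, in $\pi$ and the numbers
\begin{equation}\label{eq:Lvalues}
L'(-p,\chi),\qquad p\in\Z_{\ge m},\quad \chi\text{ a primitive Dirichlet character},\quad\chi(-1)=(-1)^p.
\end{equation}
\end{theorem}

For instance, $S^3\times S^3=\mathrm{SU}(2)^3/\mathrm{SU}(2)$ has $c=2$, and Example \ref{ex:S3S3} gives
\begin{equation}\label{eq:S3S3}
\zeta_{S^3\times S^3,1}(s)=\Big(3\zeta'(-2)^2+\frac{31\pi^2}{181440}\Big)(s+1)^2+O((s+1)^3).
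\end{equation}
For $\zeta_G(s)$ at negative odd integers, the description in \cite{Au} allows $\rk G$ zeta factors, and Theorem \ref{thm:lead} lowers this to $\rk G-\rk K$. On the other hand, \cite{Au} obtains rational coefficients and controls the conductors, which we do not attempt.

Apart from \cite{Au}, the closest results we know are those of Au and Onodera \cite{AO}. They prove holomorphy at non-positive integers for sums over the complement of a central rational arrangement, and a parity criterion for the vanishing of Shintani-type series. Rutard and Shinohara \cite{RS} prove parity vanishing for multivariable series of type $A$.

We take two ideas from \cite{Au}. One is to write a lattice sum as an integral of Hurwitz zeta functions, a representation also found in \cite{KMT}. The other is to bound the order of a pole by the dimension of the integral. To treat multiplicities, we filter piecewise quasi-polynomial functions by the number of sign functions needed to write them, in the manner of Varchenko and Gelfand \cite{VG}. The relation between such filtrations and supports has its model in the work of Atiyah \cite{At} and De Concini, Procesi and Vergne \cite{DPV} on transversally elliptic operators. We show that each sign function costs exactly one order of vanishing. For the converse inequality, we collect the leading coefficients for all polynomial insertions into one meromorphic function and prove that it is non-zero by examining its poles.

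Section 2 reduces the three theorems to a statement on lattice sums and derives the integral representation. Section 3 proves Theorem \ref{thm:hom} from a lemma established in Section 4. Section 5 proves Theorem \ref{thm:lead}. Sections 6 and 7 give the analytical and combinatorial parts of the proof of Theorem \ref{thm:exact}.

\section{An integral representation of $\zeta_X(s)$}

We use the following notation:
\begin{itemize}
\item $\Lambda$: a lattice of rank $n$, with dual $\Lambda^*$ and torus $\mathbb{T}:=\Hom(\Lambda,\C^\times)$;
\item $e(x):=e^{2\pi ix}$, and $\one[\,\cdot\,]$: the indicator of a condition;
\item \textit{affine form}: a function $\ell_j(\lambda)=\langle\beta_j,\lambda\rangle+b_j$ with $\beta_j\in\Lambda^*$, $b_j\in\Z$, called \textit{odd} if all its values on $\Lambda$ are odd;
\item \textit{quasi-polynomial}: a finite sum of functions $e(\langle g,\lambda\rangle)p(\lambda)$, with $g\in\Lambda^*_\Q$ and $p$ a complex polynomial.
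\end{itemize}

\subsection{The degree of a piecewise quasi-polynomial function}
A function
$$\Theta(\lambda)=e(\langle g,\lambda\rangle)\prod_{j=1}^k\sgn\ell_j(\lambda)$$
is \textit{elementary with $k$ signs} if $g\in\Lambda^*_\Q$, the $\ell_j$ are odd, and the $\beta_j$ are linearly independent. Let $\F_k$ be spanned by the functions $p\Theta$, where $p$ is a polynomial and $\Theta$ has at most $k$ signs. Put $\F_{-1}=0$. The \textit{degree} $\deg F$ is the least $k\geq-1$ with $F\in\F_k$.

\begin{lemma}\label{lem:VG}
We have $\F_j\F_k\subset\F_{j+k}$, and $\F_n$ is the space of all piecewise quasi-polynomial functions on $\Lambda$.
\end{lemma}
\begin{proof}
If the linear parts of some odd forms are dependent, there is a relation $\sum_{j\in S}c_j\ell_j=c$ with all $c_j\ne0$ and a constant $c\le0$. Then $\prod_{j\in S}(1+\sgn(c_j\ell_j))=0$, which expresses $\prod_{j\in S}\sgn\ell_j$ through shorter products. So any product of $k$ signs of odd forms lies in $\F_{\min(k,n)}$. Finally, $\one[\ell\ge0]=\frac12(1+\sgn(2\ell+1))$ for any affine form $\ell$.
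\end{proof}

The coordinate ring $\C[\mathbb{T}]=\bigoplus_{v\in\Lambda}\C x^v$ acts on functions by $(x^vF)(\lambda)=F(\lambda+v)$. Let $\Sigma(F)\subset\mathbb{T}$ be the zero set of the annihilator of $F$. For $\Theta$ as above, put $\Lambda'=\Lambda\cap\bigcap_j\ker\beta_j$ and
$$C:=\{x\in\mathbb{T}: x^v=e(\langle g,v\rangle)\text{ for all }v\in\Lambda'\}.$$
This is a coset of a $k$-dimensional subtorus, and we call it the coset of $(g,\ell_1,\dots,\ell_k)$. For $v\in\Lambda'$, a power of $x^v-e(\langle g,v\rangle)$ kills $p\Theta$. Hence $\Sigma(p\Theta)\subset C$.

A function $F_C$ is \textit{polarized along $C$} if it is a finite sum of terms
\begin{equation}\label{eq:polarized}
e(\langle g,\lambda\rangle)p(\lambda)\prod_{j=1}^k\one[\ell_j(\lambda)>0]
\end{equation}
with coset $C$, and a single vector $\xi_C$ lies in the cone $\sum_j\R_{>0}\beta_j$ of every term. This property is preserved under multiplication by polynomials.

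\begin{lemma}\label{lem:normal}
Every $F\in\F_k$ is congruent modulo $\F_{k-1}$ to a finite sum $\sum_CF_C$, where the $C$ are distinct cosets of dimension $k$ and $F_C$ is polarized along $C$. For any such expression,
$$F\in\F_{k-1}\iff\dim\Sigma(F)<k\iff\text{all }F_C=0.$$
In particular $\deg F=\dim\Sigma(F)$, with $\dim\emptyset=-1$.
\end{lemma}
\begin{proof}
Group the terms with $k$ signs by their cosets. For each $C$, choose a generic $\xi_C$ in the span of the $\beta_j$. In each term, replace some $\ell_j$ by $-\ell_j$ so that $\xi_C$ has positive coordinates. Substituting $\sgn\ell_j=2\cdot\one[\ell_j>0]-1$ gives the expression.

It remains to show that $\dim\Sigma(F)<k$ forces $F_C=0$, as the other two implications in the cycle are clear. Each of $F$, the remainder in $\F_{k-1}$, and the $F_{C'}$ with $C'\ne C$ is killed by an element of $\C[\mathbb{T}]$ that is not identically zero on $C$. The product $a$ of these elements kills $F_C$, and $\bar a:=a|_C\ne0$ since $C$ is irreducible.

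Write $\Lambda=\Lambda'\oplus\Lambda''$, so that $\bar a=\sum_{v\in\Lambda''}\bar a_vx^v$ and
$$F_C(\lambda'+\lambda'')=\chi(\lambda')\sum_\alpha(\lambda')^\alpha h_\alpha(\lambda'')$$
for a character $\chi$ of $\Lambda'$. Suppose $F_C\ne0$, and take $|\alpha|$ maximal with $h_\alpha\neq0$. The coefficient of $\chi(\lambda')(\lambda')^\alpha$ in $aF_C=0$ gives $\bar ah_\alpha=0$. Perturb $\xi_C$ so that it is injective on $\Lambda''$. By \eqref{eq:polarized}, it attains a minimum on $\{h_\alpha\neq0\}$, say at $\lambda_0$. Let $v_0$ maximize it on $\{v:\bar a_v\ne0\}$. Then $(\bar ah_\alpha)(\lambda_0-v_0)=\bar a_{v_0}h_\alpha(\lambda_0)\ne0$, a contradiction.
\end{proof}

\subsection{From representations to lattice sums}
Now let $\Lambda$ be the weight lattice of $G$, let $W$ be the Weyl group, and put $Q(\lambda):=\prod_{\alpha>0}\langle\alpha^\vee,\lambda\rangle$. For strictly dominant $\lambda$, let $\rho_\lambda$ be the irreducible representation with infinitesimal character $\lambda$. Then $\dim\rho_\lambda=Q(\lambda)/Q_0$ for a positive integer $Q_0$. By the Harish-Chandra isomorphism, the functions $\lambda\mapsto z(\rho_\lambda)$ are exactly the $W$-invariant polynomials.

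Define $F_X(w\lambda):=\det(w)m_X(\rho_\lambda)$ for $w\in W$ and $\lambda$ strictly dominant, and put $F_X=0$ on the walls $Q=0$.

\begin{proposition}\label{prop:degree}
If $X\ne0$ is piecewise quasi-polynomial, then $\deg(QF_X)=\deg F_X=n-c(X)$.
\end{proposition}
\begin{proof}
Weyl's character formula gives $F_{V^*\otimes X}=\chi_VF_X$ for finite-dimensional $V$. The annihilator of $F_X$ is $W$-stable. If $x\notin\Sigma(F_X)$, it contains an element vanishing nowhere on $Wx$, and the product of the conjugates of this element is invariant and non-zero at $x$. So the invariant elements of the annihilator already cut out $\Sigma(F_X)$. Hence $\Sigma(F_X)$ is the support of $X$ up to inversion, and $\deg F_X=n-c(X)=:k$ by Lemma \ref{lem:normal}.

Write $F_X\equiv\sum F_C$ as in that lemma. If $QF_X\in\F_{k-1}$, then all $QF_C=0$. In that case $\sum F_C$ vanishes off the walls, so its $W$-antisymmetrization is zero. Antisymmetrizing the congruence gives $F_X\in\F_{k-1}$, which is false.
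\end{proof}

\begin{proposition}\label{prop:examples}
The representations $\Ind_H^G\tau$ and $X_{\rm all}$ are piecewise quasi-polynomial, and
$$c(\Ind_H^G\tau)=\rk G-\rk H,\qquad c(X_{\rm all})=\rk G-\rk K.$$
\end{proposition}
\begin{proof}
The first assertion is clear for $X_{\rm all}$. With the Cartan product, $A=\bigoplus_\rho\rho$ is a finitely generated algebra graded by highest weights, with degree zero part $\C$. By Hilbert's finiteness theorem, $A^H$ is finitely generated and $(A\otimes\tau^*)^H$ is a finite module over it. The Hilbert function of this module is the multiplicity function of $\Ind_H^G\tau$, by Frobenius reciprocity. Its generating series is therefore a polynomial divided by $\prod_i(1-x^{v_i})$, where the $v_i$ are non-zero dominant weights. So the multiplicity function is a finite combination of translates of a vector partition function, and these are piecewise quasi-polynomial \cite{St}.

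To find the supports, suppose that $m_X(\rho)=\int\overline{\chi_\rho}\,d\nu$ for a complex measure $\nu$ on $G$. The multiplicity of $\rho$ in $V\otimes X$ is then $\int\overline{\chi_\rho}\chi_V\,d\nu$. So a combination of characters $\chi$ annihilates $X$ exactly when
\begin{equation}\label{eq:ann}
\int\varphi\chi\,d\nu=0\quad\text{for all continuous class functions }\varphi.
\end{equation}
We also use the following fact about Cartan subgroups \cite[IV.4]{BtD}. Let $h$ lie in a compact Lie group with identity component $H^\circ$, and let $S$ be a maximal torus of the centralizer of $h$. Then the closed group generated by $h$ and $S$ is topologically cyclic, and every element of $hH^\circ$ is $H^\circ$-conjugate into $hS$.

For $\Ind_H^G\tau$, take $d\nu=\chi_\tau\,dh$ on $H$. A topologically cyclic subgroup lies in a maximal torus of $G$. Hence there are finitely many closed subgroups of our maximal torus, each of dimension at most $\rk H$, such that every element of $H$ is $G$-conjugate into one of them. By \eqref{eq:ann}, the support lies in the Zariski closure of their $W$-translates, so its dimension is at most $\rk H$.

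Conversely, let $\chi$ satisfy \eqref{eq:ann}. Take $\varphi=\bar\chi\psi$, where $\psi\ge0$ is a class function that is positive at $1$ and supported so close to $1$ that $\Re\chi_\tau>0$ on the part of $H$ where $\psi\ne0$. Then $\chi$ vanishes near $1$ in $H$, hence on a maximal torus of $H$. So the support has dimension $\rk H$.

For $X_{\rm all}$, let $\theta$ be the Chevalley involution, and let $\nu$ be the image of Haar measure under $x\mapsto x\theta(x)$. The contravariant bilinear form on $\rho$ is symmetric and non-degenerate. In a basis orthonormal for this form, $\rho(\theta x)$ is the transpose of $\rho(x^{-1})$. Schur orthogonality gives the twisted Frobenius--Schur identity
$$\int\chi_\rho(x\theta(x))\,dx=\sum_{i,j}\int\rho_{ij}(x)\rho_{ij}(x^{-1})\,dx=1,$$
so $\nu$ does represent $X_{\rm all}$. As $\nu$ is positive, \eqref{eq:ann} means that $\chi$ vanishes at all $x\theta(x)$. These elements are the squares of the elements of $G\theta$ in $G\rtimes\langle\theta\rangle$. By the fact above, they are exactly the conjugates of elements of a maximal torus of $K$. So the support has dimension $\rk K$.
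\end{proof}

We return to an arbitrary lattice $\Lambda$. Let $\ell_1,\dots,\ell_r$ be affine forms, none identically zero, whose linear parts span $\Lambda_\R^*$. Put $Q:=\ell_1\cdots\ell_r$ and, for $F\in\F_n$,
$$Z(F,t):=\sum_{\lambda\in\Lambda,\ Q(\lambda)\ne0}F(\lambda)Q(\lambda)|Q(\lambda)|^{-t}.$$
This converges for large $\Re t$, because $|Q(\lambda)|\gg1+|\lambda|$ at lattice points with $Q(\lambda)\ne0$. Taking the positive coroots as the $\ell_j$, we have for $m\ge1$
\begin{equation}\label{eq:complete}
|W|\,Q_0^{-s}\zeta_X(s;z)=\begin{cases}Z(zQ^{m-1}F_X,\,s+m)&m\text{ odd},\\ Z(zQ^{m-1}F_X\sgn Q,\,s+m)&m\text{ even},\end{cases}
\end{equation}
since the summands are $W$-invariant. Our results will follow from the next theorem, where $[t^\delta]$ denotes a Taylor coefficient at $t=0$.

\begin{theorem}\label{thm:lattice}
Let $0\le k\le n$, $\delta:=n-k$ and $F\in\F_k$.
\begin{enumerate}
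\item[(a)] $Z(F,t)$ extends meromorphically to $\C$, and its order at $t=0$ is at least $\delta$.
\item[(b)] If $F$ has algebraic values and $m\geq1$, then $[t^\delta]Z(Q^{m-1}F,t)$ is a homogeneous polynomial of degree $\delta$ over $\overline\Q$ in $\pi$ and the numbers \eqref{eq:Lvalues}.
\item[(c)] If $QF\notin\F_{k-1}$, then $[t^\delta]Z(fF,t)\ne0$ for some polynomial $f$.
\end{enumerate}
\end{theorem}

\subsection{The integral}\label{sec:integral}
Fix an elementary function $\Theta=e(\langle g,\lambda\rangle)\prod_{j=r+1}^N\sgn\ell_j$, where $N=r+k$. Fix also integers $a_1,\dots,a_r\ge1$. We give the sign factors a variable $u$ of their own:
$$Z_a(t,u):=\sum_{Q(\lambda)\ne0}e(\langle g,\lambda\rangle)\prod_{j\le r}\ell_j(\lambda)^{a_j}|\ell_j(\lambda)|^{-t}\prod_{j>r}\sgn(\ell_j(\lambda))|\ell_j(\lambda)|^{-u}.$$
This is holomorphic in a convex region $\Re t>\mathrm{const}\cdot(1+|\Re u|)$. Every polynomial $p$ is a polynomial in $\ell_1,\dots,\ell_r$, so $Z(p\Theta,t)$ is a linear combination of the functions $Z_a(t,0)$. Put
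$$Y:=\Big\{y\in(\R/\Z)^N:\sum_jy_j\beta_j\equiv g\bmod\Lambda^*\Big\},\qquad E:=\Big\{\eta\in\R^N:\sum_j\eta_j\beta_j=0\Big\}.$$
Then $Y$ is a coset of a closed subgroup with Lie algebra $E$, of dimension
$$d:=N-n=r-\delta.$$
Give $Y$ its invariant probability measure $dy$. The corresponding measure $d\eta$ on $E$ is a rational multiple of Lebesgue measure in rational coordinates.

\begin{proposition}\label{prop:integral}
Let $\varphi_1,\dots,\varphi_N:\Z\to\C$ be absolutely summable, and put $S_j(y)=\sum_\nu\varphi_j(\nu)e(\nu y)$. For any $b\in\Z^N$,
$$\sum_{\lambda\in\Lambda}e(\langle g,\lambda\rangle)\prod_{j=1}^N\varphi_j(\langle\beta_j,\lambda\rangle+b_j)=\int_Ye(-b\cdot y)\prod_{j=1}^NS_j(y_j)\,dy.$$
\end{proposition}
\begin{proof}
For $\nu\in\Z^N$, the integral of $e(\nu\cdot y)$ over $Y$ vanishes unless $\nu=(\langle\beta_j,\lambda\rangle)_j$ for some $\lambda\in\Lambda$. In that case $\lambda$ is unique and the integral is $e(\langle g,\lambda\rangle)$. Now integrate term by term.
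\end{proof}

To represent $Z_a(t,u)$ for large $\Re t$ and $\Re u$, put $(w_j,\epsilon_j)=(t,a_j)$ for $j\le r$, and $(w_j,\epsilon_j,a_j)=(u,1,0)$ for $j>r$. From now on,
$$S_j(y):=\sum_{\nu\ne0}\sgn(\nu)^{\epsilon_j}|\nu|^{a_j-w_j}e(\nu y).$$
Applying Hurwitz's formula \cite[Theorem 12.6]{Ap} at $y$ and $1-y$ gives, for $0<y<1$,
$$S_j(y)=\gamma_j\big(\zeta(1+a_j-w_j,y)+(-1)^{\epsilon_j}\zeta(1+a_j-w_j,1-y)\big),$$
where
$$\gamma_j=\frac{i^{\epsilon_j}(2\pi)^{w_j-a_j}}{2\Gamma(w_j-a_j)\cos\frac{\pi(w_j-a_j-\epsilon_j)}2}=\begin{cases}\frac t2\,a_j!\,(-2\pi i)^{-a_j}+O(t^2)&j\le r,\\ \frac i\pi+O(u)&j>r.\end{cases}$$
Define $S_j^{\rm sing}(\eta):=\gamma_j\sgn(\eta)^{\epsilon_j}|\eta|^{w_j-a_j-1}$. Since $\zeta(s,y)=y^{-s}+\zeta(s,1+y)$, near any $y\in\R/\Z$ we have
\begin{equation}\label{eq:split}
S_j(y+\eta)=\one[y=0]\,S_j^{\rm sing}(\eta)+S^{\rm reg}_{j,y}(\eta).
\end{equation}
The last term is analytic in $\eta$, meromorphic in $w_j$, and holomorphic at $w_j=0$. For $j\le r$, both terms are divisible by $t$.

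\section{A lemma and deduction of Theorem \ref{thm:hom}}

The following is a two-parameter version of Au's bound on pole orders \cite[Lemma 3.1]{Au}, supplemented by a formula for the leading term. It is proved in Section 4.

\begin{lemma}\label{lem:key}
Let $f_j$ $(j\in I)$ be finitely many non-zero rational linear forms on $\R^d$. Fix $w_j\in\{t,u\}$ and $\kappa_j\in\{0,1\}$. For integers $a_j\ge0$ and $\varphi\in C_c^\infty(\R^d)$, put
$$\mathcal I(t,u):=\int_{\R^d}\varphi(\eta)\prod_{j\in I}\frac{\sgn(f_j)^{\kappa_j}|f_j|^{w_j}}{f_j^{a_j+1}}\,d\eta.$$
\begin{enumerate}
\item This extends to a meromorphic function on $\C^2$ with values in distributions.
\item Near the origin it is a finite sum $\sum_\sigma G_\sigma/\Delta_\sigma$, where $G_\sigma$ is holomorphic and $\Delta_\sigma$ is $\pm$ a product of $d$ non-zero integral linear forms in $t,u$.
\item If $\varphi$ is analytic near $0$, then
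$$G_\sigma(0,0)=\frac1{(2\pi i)^d}\int_{\Gamma_\sigma}\frac{\varphi(\eta)\,d\eta}{\prod_jf_j^{a_j+1}}$$
for an arbitrarily small $d$-cycle $\Gamma_\sigma$ near $0\in\C^d$ on which no $f_j$ vanishes. This number is a rational linear combination of Taylor coefficients of $\varphi$ at $0$.
\end{enumerate}
The $\Delta_\sigma$, and the $\Gamma_\sigma$ up to shrinking, do not depend on $a$ or $\varphi$. The statements persist when $\varphi$ depends holomorphically on $(t,u)$, with $\varphi$ evaluated at $(0,0)$ in (3).
\end{lemma}

For a function as in (2), let $[\,\cdot\,]_p$ be the coefficient of $u^0t^p$ in its Laurent expansion on $0<|u|\ll|t|\ll1$. Since $\Delta_\sigma$ is homogeneous,
\begin{equation}\label{eq:laurent}
[G_\sigma/\Delta_\sigma]_p=0\quad(p<-d),\qquad[G_\sigma/\Delta_\sigma]_{-d}=q_\sigma G_\sigma(0,0),\qquad q_\sigma:=[1/\Delta_\sigma]_{-d}\in\Q.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lattice}(a)]
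It suffices to treat $Z_a(t,0)$. Cover $Y$ by finitely many small charts $\eta\mapsto y+\eta$, such that a coordinate can vanish on a chart only if it vanishes at the \textit{centre} $y$. We can take the centres to be rational and distinct, since rational points are dense in every subset of $Y$ defined by the vanishing of some coordinates. Remove from each chart small closed neighbourhoods of the other centres. A subordinate partition of unity $(\psi_y)$ then has $\psi_y=1$ near $y$.

Let $I(y)$ be the set of $j$ such that $y_j=0$ and $\eta_j$ is not identically zero on $E$. If $\eta_j$ is identically zero, then $S_j^{\rm sing}(\eta_j)=0$ for large $\Re w_j$. So Proposition \ref{prop:integral} and \eqref{eq:split} give
\begin{equation}\label{eq:local}
Z_a(t,u)=\sum_y\sum_{I\subset I(y)}\int_E\psi_y(y+\eta)\,e(-b\cdot(y+\eta))\prod_{j\in I}S_j^{\rm sing}(\eta_j)\prod_{j\notin I}S^{\rm reg}_{j,y_j}(\eta_j)\,d\eta.
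\end{equation}
Apply Lemma \ref{lem:key} with $f_j=\eta_j$, taking $\kappa_j=1$ for $j\le r$ and $\kappa_j=0$ for $j>r$. It shows that $Z_a$ is meromorphic on $\C^2$. The line $u=0$ is not contained in the polar set, because it meets the region of convergence. So $Z_a(t,0)$ is meromorphic on $\C$, and its Laurent coefficients at $0$ are the $[Z_a]_p$. Near the origin, each term of \eqref{eq:local} has the form $t^r\sum G_\sigma/\Delta_\sigma$. By \eqref{eq:laurent}, the order of $Z_a(t,0)$ is at least $r-d=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Let $X=\Ind_H^G\tau$. Propositions \ref{prop:degree} and \ref{prop:examples} give $F_X\in\F_{\rk H}$ and $\sgn Q=F_{X_{\rm all}}\in\F_{\rk K}$. By Lemma \ref{lem:VG}, the product has degree at most $\min(n,\rk H+\rk K)$. Now apply \eqref{eq:complete} and Theorem \ref{thm:lattice}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:euler}]
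If the Euler characteristic is zero, then $\rk H<\rk G$ by the theorem of Hopf and Samelson \cite{HS}, and Theorem \ref{thm:hom} applies. Conversely, let $\tau_i$ correspond to the bundle of complex $i$-forms. Since $G$ acts trivially on cohomology, the de Rham complex is exact on each non-trivial isotypic component. Hence $\sum_i(-1)^i\zeta_{G/H,\tau_i}(s)$ is constant and equal to the Euler characteristic.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}

We use Hepp's sector coordinates \cite{He}, which also appear in \cite{AO}.

\textit{Step 1: sectors.} Divide $\R^d$ into rational simplicial cones, in the interior of which no $f_j$ vanishes. In each cone take rational coordinates $x_i>0$, and subdivide according to their order. After renumbering, a sector $\sigma$ is given by $x_1>\dots>x_d>0$. Substitute $x_i=z_1\cdots z_i$, where $z_1>0$ and $0<z_i<1$ for $i>1$. The Jacobian of $z\mapsto\eta$ is a rational multiple of $\prod_iz_i^{d-i}$.

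On the sector, $|f_j|$ has non-negative coefficients in the $x_i$. If $i(j)$ is the first index with a non-zero coefficient, then
$$|f_j|=z_1\cdots z_{i(j)}\,U_j(z),$$
where $U_j$ is a polynomial with non-negative rational coefficients and $U_j(0)>0$. So the integral over $\sigma$ is a rational multiple of
\begin{equation}\label{eq:sector}
\int\prod_{i=1}^dz_i^{A_i-B_i-1}\,\Psi(z)\,dz,\qquad\Psi:=\varphi(\eta(z))\prod_jU_j^{w_j-a_j-1},
\end{equation}
where
$$A_i=\sum_{j:\,i(j)\ge i}w_j,\qquad B_i=\sum_{j:\,i(j)\ge i}(a_j+1)-(d-i+1).$$
The function $\Psi$ is smooth up to the boundary, compactly supported, and entire in $(t,u)$.

\textit{Step 2: continuation.} Apply Taylor's formula in each $z_i$ in turn, using
$$\int_0^1z^{A-B-1+p}\,dz=\frac1{A-B+p}.$$
This continues \eqref{eq:sector} to $\C^2$. Locally, each variable contributes at most one denominator $A_i-B_i+p$ with $p\geq0$, and the numerator is bounded by a $C^M$-norm of $\varphi$. This proves (1), and allows $\varphi$ to depend holomorphically on $(t,u)$.

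\textit{Step 3: the origin.} Suppose first that no $A_i$ is identically zero. By Step 2, the product of \eqref{eq:sector} with $A_1\cdots A_d$ is holomorphic at the origin. Its value there is the coefficient of $\prod_iz_i^{B_i}$ in $\Psi|_{t=u=0}$, read as zero if some $B_i<0$. Put
$$\Delta_\sigma:=A_1\cdots A_d\prod_j\sgn(f_j|_\sigma)^{\kappa_j}.$$
Let $\Gamma_\sigma$ be the image of the torus $|z_1|=\dots=|z_d|=\varepsilon$, oriented according to the sign of the Jacobian. Cauchy's formula gives (3).

If some $A_i$ is identically zero, then $B_i<0$, so $z_i$ contributes no pole and the contour integral is zero. In this case we replace each such factor of $\Delta_\sigma$ by $t$. Then $G_\sigma(0,0)=0$, and (2) and (3) still hold. \qed

\section{Leading term at negative integers}

We keep the notation of Section \ref{sec:integral}, and write $\partial:=\frac1{2\pi i}\frac d{d\eta}$. For $y\in\R/\Z$, define meromorphic functions of $\eta$ by
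\begin{align*}
P_j(\eta)&:=\frac1{2\eta},&R_{j,y}(\eta)&:=\frac12\sum_{0\ne\nu\in y+\Z}\sgn(\nu)\Big(\frac1{\nu+\eta}-\frac1\nu\Big)&&(j\le r),\\
P_j(\eta)&:=\frac i{\pi\eta},&R_{j,y}(\eta)&:=i\cot\pi(y+\eta)-\one[y=0]\frac i{\pi\eta}&&(j>r).
\end{align*}
All $R_{j,y}$ are holomorphic at $0$. Divide both terms of \eqref{eq:split} by $t$ when $j\le r$. Then at $w_j=0$, the term $S^{\rm reg}_{j,y}$ becomes $\partial^{a_j}R_{j,y}$, and $S_j^{\rm sing}$ becomes $\sgn(\eta)^{\kappa_j}\partial^{a_j}P_j$ for $\eta\ne0$. So \eqref{eq:laurent}, \eqref{eq:local} and Lemma \ref{lem:key}(3) give
\begin{equation}\label{eq:lead}
[t^\delta]Z_a(t,0)=\sum_{y,I,\sigma}\frac{q_\sigma}{(2\pi i)^d}\int_{\Gamma_\sigma}e(-b\cdot(y+\eta))\prod_{j\in I}(\partial^{a_j}P_j)(\eta_j)\prod_{j\notin I}(\partial^{a_j}R_{j,y_j})(\eta_j)\,d\eta.
\end{equation}
Here $\sigma$ runs over the sectors attached to $I$, and the data $q_\sigma,\Gamma_\sigma$ do not depend on $a$.

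The $L$-values come from the factors $R_{j,y_j}$ with $j\le r$. The next lemma bounds their number.

\begin{lemma}\label{lem:depth}
Fix a centre $y$ and a set $J\subset\{1,\dots,r\}$ with $|J|>\delta$. The terms of \eqref{eq:lead} with this centre and with $\{1,\dots,r\}\setminus I=J$ add up to zero.
\end{lemma}
\begin{proof}
For $I'\subset\{1,\dots,r\}$ and $\psi\in C^\infty(Y)$, put
$$\mathcal U_{I'}(\psi):=\int_Y\psi\prod_{j\in I'}S_j\prod_{j>r}S_j\,dy.$$
Localizing as in \eqref{eq:local} shows that $\psi\mapsto[\mathcal U_{I'}(\psi)]_p$ is a distribution, which is zero for $p<-d$. We claim it is zero for all $p<0$.

By density, we may take $\psi=e(-b'\cdot y)$ with $b'\in\Z^N$. Put $\ell'_j=\langle\beta_j,\cdot\rangle+b'_j$. By Proposition \ref{prop:integral}, $\mathcal U_{I'}(\psi)$ is a sum like $Z_a(t,u)$ in the forms $\ell_j'$, except that for $j\le r$ outside $I'$ the $j$-th factor is $\one[\ell'_j=0]$. We may multiply each such factor by $(\ell'_j+1)|\ell'_j+1|^{-t}$ without changing it. So at $u=0$ the sum is either zero or of the form $Z(F',t)$ with $F'\in\F_n$, for the forms $\ell'_j$ $(j\in I')$ and $\ell'_j+1$ $(j\le r,\ j\notin I')$. It is holomorphic at $t=0$ by Theorem \ref{thm:lattice}(a), which proves the claim.

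Now add up the terms of \eqref{eq:local} specified in the lemma. This reassembles the functions $S_j$ with $j>r$. In the remaining singular factors, substitute $S_j^{\rm sing}=S_j-S_{j,0}^{\rm reg}$. The result is a sum of integrals $\pm\mathcal U_{I'}(\psi_t)$, where $\psi_t$ is holomorphic in $t$ and divisible by $t^{|J|}$. By the claim, its coefficient $[\,\cdot\,]_\delta$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}(b) and Theorem \ref{thm:lead}]
Write $F$ as a combination of monomials times elementary functions. Applying a $\overline\Q$-linear projection $\C\to\overline\Q$, we may take the coefficients to be algebraic. Terms with fewer than $k$ signs do not contribute to $t^\delta$. So it suffices to treat \eqref{eq:lead} with $a_1,\dots,a_r\ge m$. By Lemma \ref{lem:depth}, we need only consider terms in which $J=\{1,\dots,r\}\setminus I$ has at most $\delta$ elements.

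Use the variable $\eta'=2\pi i\eta$, so that $\partial=d/d\eta'$ and the measure acquires a factor $(2\pi i)^{-d}$. The centres are rational. Hence the exponential, and all factors with $j>r$, have algebraic Laurent coefficients in $\eta'$. For $j\le r$ we have $P_j=\pi i/\eta'$. By Lemma \ref{lem:key}(3), our term is therefore a $\overline\Q$-combination of the numbers
$$\pi^{r-|J|-d}\prod_{j\in J}(\partial^{p_j}R_{j,y_j})(0),\qquad p_j\ge m.$$
The exponent of $\pi$ is $\delta-|J|\ge0$.

Next, $(\partial^pR_{j,y})(0)$ is an algebraic multiple of $\pi^{-p}\sum_{\nu\ge1}h(\nu)\nu^{-p-1}$, where $h:\Z\to\Z$ is periodic and $h(-\nu)=(-1)^ph(\nu)$. Such an $h$ is a $\overline\Q$-combination of functions $\one[l\mid\nu]\chi(\nu/l)$, with $\chi$ a Dirichlet character satisfying $\chi(-1)=(-1)^p$. So our number is a $\overline\Q$-combination of the values $\pi^{-p}L(p+1,\chi)$ for primitive $\chi$ of this parity. By the functional equation, each of these is an algebraic multiple of $L'(-p,\bar\chi)$. This proves (b).

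Theorem \ref{thm:lead} follows from (a), (b), Proposition \ref{prop:degree} and \eqref{eq:complete}.
\end{proof}

\begin{example}\label{ex:S3S3}
Let $H=\mathrm{SU}(2)$ be diagonal in $G=\mathrm{SU}(2)^3$. Weyl's integration formula gives
$$\zeta_{G/H,1}(s)=\frac2\pi\int_0^\pi\frac{S(x)^3}{\sin x}\,dx,$$
where
$$S(x):=\sum_{\nu\ge1}\frac{\sin\nu x}{\nu^s}=\Gamma(1-s)\cos\Big(\frac{\pi s}2\Big)x^{s-1}+\sum_{j\ge0}\frac{(-1)^j\zeta(s-2j-1)}{(2j+1)!}x^{2j+1}.$$
Put $s=t-1$. Every coefficient of $S$ is divisible by $t$. A pole at $t=0$ arises only from the powers $x^{t-1}$ and $x^{3t-1}$ in the integrand. To leading order, their coefficients are $3\cdot\frac\pi2\zeta'(-2)^2t^3$ and $(\frac\pi2)^3\frac{31}{15120}t^3$, where $\frac{31}{15120}$ is the coefficient of $x^5$ in $1/\sin x$. Dividing by $t$ and $3t$ respectively, and multiplying by $2/\pi$, gives \eqref{eq:S3S3}.
\end{example}

\begin{example}
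The space $\mathrm{SU}(2l+1)/\mathrm{Sp}(l)$ contains every irreducible representation exactly once \cite{Kr}. Its zeta function is therefore the Witten zeta function of type $A_{2l}$, and the rank difference $l$ is Au's bound at negative odd integers. In contrast, $S^2=\mathrm{SU}(2)/\mathrm{U}(1)$ has equal ranks. Its zeta function is $(1-2^{-s})\zeta(s)$, which takes the value $\frac1{12}$ at $s=-1$.
\end{example}

\section{Proof of Theorem \ref{thm:exact} (analytical part)}

Assume $n\ge1$. We now assemble the numbers \eqref{eq:lead} into a generating function of $\omega\in\Lambda^*_\C$. For a polynomial $f$ on $\Lambda$, let $f(\partial)$ be the constant coefficient operator with $f(\partial)e(\langle\omega,\lambda\rangle)=f(\lambda)e(\langle\omega,\lambda\rangle)$.

Call a meromorphic germ at $\omega=0$ \textit{negligible} if it is a finite sum of germs $h/(l_1\cdots l_p)$, where $h$ is holomorphic and the linear forms $l_i$ span a space of dimension less than $n$. Negligible germs are stable under differentiation and under multiplication by holomorphic germs. This notion, and the following lemma, are in the spirit of Brion and Vergne \cite{BV}.

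\begin{lemma}\label{lem:laplace}
Let $D_i\subset\Lambda_\R$ be finitely many closed simplicial cones of dimension $n$. Suppose that one linear form is positive on all the sets $D_i\setminus\{0\}$. If $p_i$ are polynomials and the rational function
$$\Phi(\omega)=\sum_ip_i(\partial)\int_{D_i}e^{-\langle\omega,v\rangle}\,dv$$
is negligible, then $\sum_ip_i(-v/2\pi\sqrt{-1})\,\one[v\in D_i]=0$ almost everywhere.
\end{lemma}
\begin{proof}
The function $\Phi$ has finitely many homogeneous components. Expanding the numerators $h$ in Taylor series, we may therefore take them to be polynomials. Each $h/(l_1\cdots l_p)$ is then killed by a high derivative along a non-zero vector on which all the $l_i$ vanish. So $q(\partial)\Phi=0$ for some polynomial $q\ne0$. The integrals converge on a common open set, and the injectivity of the Laplace transform gives the result.
\end{proof}

Let $\Theta$ be as in Section \ref{sec:integral}. Let $\mathcal B(\Theta)$ be the collection of sets $B\subset\{1,\dots,N\}$ which contain $r+1,\dots,N$ and for which $(\beta_j)_{j\in B}$ is a basis of $\Lambda^*_\R$. For such a set, write $\omega=\sum_{j\in B}\omega_j^B\beta_j$, and let $|\det B|$ be the index of $\sum_{j\in B}\Z\beta_j$ in $\Lambda^*$.

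\begin{proposition}\label{prop:generating}
There is a meromorphic function $\mathcal N_\Theta$ on $\Lambda_\C^*$, holomorphic at $0$, such that
$$[t^\delta]Z(f\Theta,t)=\big((fQ)(\partial)\mathcal N_\Theta\big)(0)\quad\text{for every polynomial }f.$$
For $\mu\in\Lambda^*_\R$ outside a finite union of linear hyperplanes, the germ $\omega\mapsto\mathcal N_\Theta(\omega-\mu)$ differs by a negligible germ from
\begin{equation}\label{eq:polar}
\one[\mu\in g+\Lambda^*]\ 2^{-\delta}\Big(\frac i\pi\Big)^k\sum_{B\in\mathcal B(\Theta)}\frac{\prod_{j\in B,\,j\le r}\sgn\mu_j^B}{|\det B|\prod_{j\in B}\omega_j^B}.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: definition.} For small $x\in\C^N$, put $\omega=\sum_jx_j\beta_j$ and $E_\omega:=\{v\in\C^N:\sum_jv_j\beta_j=\omega\}$. Let $dv$ be the translate of $d\eta$ to $E_\omega$. Define
\begin{equation}\label{eq:N}
\mathcal N_\Theta(\omega):=\sum_{y,I,\sigma}\frac{q_\sigma}{(2\pi i)^d}\int_{\Gamma_\sigma+x}e(-b\cdot(y+v))\prod_{j\in I}P_j(v_j)\prod_{j\notin I}R_{j,y_j}(v_j)\,dv.
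\end{equation}
This is holomorphic in $x$. It depends only on $\omega$, because the integrands are closed forms on $E_\omega$ and different small choices of $x$ give homotopic cycles.

Substitute $v=\eta+x$. By \eqref{eq:lead}, applying $\prod_{j\le r}(\frac1{2\pi i}\frac\partial{\partial x_j})^{a_j}$ to $e(b\cdot x)\mathcal N_\Theta(\omega)$ at $x=0$ gives $[t^\delta]Z_a(t,0)$. On functions of this shape, $\frac1{2\pi i}\frac\partial{\partial x_j}$ acts as $\ell_j(\partial)$ on the second factor. Since $fQ$ is a combination of products $\prod_{j\le r}\ell_j^{a_j}$ with all $a_j\ge1$, the first formula follows.

\textit{Step 2: continuation.} We decompose $\prod_{j\in I}v_j^{-1}$ into partial fractions on $E_\omega$. Suppose the $v_j$ in a denominator have dependent linear parts. Then $\sum_{j\in S}c_jv_j=l(\omega)$ for some subset $S$ of these indices, with all $c_j\ne0$ and $l$ linear. If $l\ne0$, multiply by $\sum_{j\in S}c_jv_j/l(\omega)=1$. If $l=0$, let $j_0=\max S$ and multiply by $-\sum_{j\ne j_0}c_jv_j/(c_{j_0}v_{j_0})=1$. Each step lowers the vector of exponents lexicographically, so the process stops. We are left with terms
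$$r(\omega)\prod_{j\in I'}v_j^{-p_j},\qquad I'\subset I,$$
where the $\eta_j$ $(j\in I')$ are independent on $E$, and $r$ is a constant divided by a product of linear forms.

Complete the $v_j$ $(j\in I')$ to coordinates on $E_\omega$. A Laurent monomial times $dv$ is exact unless all $d$ exponents equal $-1$. The numerator $e(-b\cdot(y+v))\prod_{j\notin I}R_{j,y_j}(v_j)$ is a uniform limit of polynomials on a ball containing our small cycle. Hence the integral is zero if $|I'|<d$. If $|I'|=d$, it is a constant times $r(\omega)$ times a derivative of the numerator at the point $v(\omega)\in E_\omega$ defined by $v_j=0$ $(j\in I')$. This point depends linearly on $\omega$. So $\mathcal N_\Theta$ is meromorphic on $\Lambda^*_\C$.

\textit{Step 3: negligible terms.} Choose $\mu$ off the poles of all the $r(\omega)$, and with all $\mu^B_j\ne0$. If $|I|>d$, there are fewer than $N-d=n$ factors $R_{j,y_j}$. Each is evaluated at a linear form in $\omega$, so the resulting germ at $-\mu$ is negligible. If $|I|\le d$, the term vanishes unless the $\eta_j$ $(j\in I)$ are coordinates on $E$. Equivalently, the complement $B$ of $I$ must index a basis of $\Lambda_\R^*$.

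\textit{Step 4: the remaining terms.} For such $I$, the projection $Y\to(\R/\Z)^I$ is a covering of degree $|\det B|$, so $d\eta=|\det B|^{-1}\prod_{j\in I}d\eta_j$. The distribution in Lemma \ref{lem:key} is then a tensor product of distributions in one variable. For any $a\geq0$, the distribution $|\eta|^u\eta^{-a-1}$ is holomorphic at $u=0$. The distribution $\sgn(\eta)|\eta|^t\eta^{-a-1}$ has a simple pole at $t=0$, with residue $\varphi\mapsto2\varphi^{(a)}(0)/a!$.

Comparing the coefficients $[\,\cdot\,]_{-d}$, we see that the functional $\sum_\sigma q_\sigma(2\pi i)^{-d}\int_{\Gamma_\sigma}(\cdot)\,d\eta$ is zero unless $I\subset\{1,\dots,r\}$, that is, unless $B\in\mathcal B(\Theta)$. In that case it is $2^d|\det B|^{-1}$ times the ordinary residue in the coordinates $\eta_j$. So the contribution of $I$ to \eqref{eq:N} is
\begin{equation}\label{eq:main}
\frac1{|\det B|}\sum_y\prod_{j\in B}e\big(-b_j(y_j+\omega_j^B)\big)R_{j,y_j}(\omega_j^B).
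\end{equation}
The sum runs over all points of $Y$ with $y_j=0$ for $j\in I$. Indeed, such a point lies in a chart whose centre has the same property, and it equals that centre because the $\eta_j$ $(j\in I)$ are coordinates.

Now replace $\omega$ by $\omega-\mu$. The $j$-th factor of \eqref{eq:main} has a pole at $\omega=0$ exactly when $\mu_j^B\in y_j+\Z$. Its polar part is then $\sgn(\mu_j^B)/(2\omega_j^B)$ for $j\le r$, and $i/(\pi\omega_j^B)$ for $j>r$. A term is negligible unless all $n$ factors have poles. This happens for exactly one $y$ if $\mu\in g+\Lambda^*$, and for none otherwise. We obtain \eqref{eq:polar}.
\end{proof}

\section{Proof of Theorem \ref{thm:exact} (combinatorial part)}

It remains to rule out cancellation between the expressions \eqref{eq:polar} that come from different elementary functions.

\begin{proof}[Proof of Theorem \ref{thm:lattice}(c)]
We use induction on $n$. For $n=0$ the sum consists of one non-zero term. Let $n\ge1$. By part (a) and Lemma \ref{lem:normal}, we may assume $F=\sum_CF_C$ with each $F_C$ polarized. The hypothesis says that not all $QF_C$ vanish.

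\textit{Case 1: every $F_C$ vanishes outside finitely many affine hyperplanes.} Choose a minimal family of rational affine hyperplanes $A_1,\dots,A_p$ outside which all $QF_C$ vanish. Let $f_0$ be the product of the equations of $A_2,\dots,A_p$, and put $F'=f_0QF$. The functions $f_0QF_C$ vanish off $A_1$, and by minimality they are not all zero. Then the functions $f_0Q^2F_C$ are not all zero either. By Lemma \ref{lem:normal}, $\deg F'=\deg(QF')=k$.

Choose affine lattice coordinates with $A_1=\{\lambda_n=0\}$. For a function $h$ vanishing off $A_1$, the element $\sum_ia_i(x_1,\dots,x_{n-1})x_n^i$ kills $h$ exactly when every $a_i$ kills $h|_{A_1}$. Hence $\Sigma(h)=\Sigma(h|_{A_1})\times\C^\times$. It follows that $F'|_{A_1}$ and $QF'|_{A_1}$ have degree $k-1$ on a lattice of rank $n-1$. No $\ell_j$ with $j\le r$ vanishes identically on $A_1$, since $F'\ne0$, and the restricted linear parts still span. The induction hypothesis gives a polynomial $f$ with $[t^\delta]Z(fF',t)\ne0$, as required.

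\textit{Case 2: for some $C_0$, the set $\{F_{C_0}\ne0\}$ is not covered by finitely many hyperplanes.} Each term \eqref{eq:polarized} of $F$ is congruent modulo $\F_{k-1}$ to $2^{-k}p\Theta$, with $\Theta$ elementary. Attach to this term the span $U\subset\Lambda_\R^*$ of its $k$ linear parts, and the open cone $O\subset\Lambda_\R$ on which they are all positive. Let $U_0$ be the span shared by the terms of $F_{C_0}$.

At lattice points outside finitely many hyperplanes, the product of indicators in \eqref{eq:polarized} equals $\one[\lambda\in O]$. So there is a class $g\in\Lambda^*_\Q/\Lambda^*$ for which
\begin{equation}\label{eq:symbol}
\sum_{\text{terms with class }g,\ U=U_0}p(v)\,\one[v\in O]
\end{equation}
is a non-zero polynomial on some chamber $\mathcal C$ of the hyperplanes bounding these cones $O$. All the terms in \eqref{eq:symbol} belong to $F_{C_0}$, because $g$ and $U$ determine the coset.

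Suppose that $[t^\delta]Z(fF,t)=0$ for every $f$. By Proposition \ref{prop:generating}, all Taylor coefficients at $0$ of the meromorphic function $\sum_{\rm terms}(pQ)(\partial)\mathcal N_\Theta$ vanish. So this function is zero.

The sets $B\in\mathcal B(\Theta)$ correspond to the subsets $J\subset\{1,\dots,r\}$ for which $(\beta_j)_{j\in J}$ is a basis of $\Lambda_\R^*/U$. For $j\in J$, the coordinate $\mu_j^B=:\mu_j^{U,J}$ depends only on $\mu$, $U$ and $J$. Put $\epsilon_{U,J}(\mu):=\prod_{j\in J}\sgn\mu_j^{U,J}$. By \eqref{eq:polar}, the function
$$\Phi_\mu(\omega):=\sum_{\text{terms with class }g}\ \sum_J\epsilon_{U,J}(\mu)\,(pQ)(\partial)\frac1{|\det B|\prod_{j\in B}\omega_j^B}$$
is negligible for all $\mu\in g+\Lambda^*$ outside finitely many hyperplanes. Every non-empty open cone contains such points. Hence $\Phi_\mu$ is negligible for every real $\mu$ with all $\mu_j^{U,J}\ne0$.

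We isolate $U_0$ by letting $\mu$ cross $\delta$ walls that contain it. Choose $\mu_0\in U_0$ so that each of the linear forms $\mu\mapsto\mu_j^{U,J}$ which vanishes at $\mu_0$ vanishes on all of $U_0$. Choose $J_0=\{j_1,\dots,j_\delta\}\subset\{1,\dots,r\}$ indexing a basis modulo $U_0$. For $\sigma\in\{\pm1\}^\delta$ and small $\varepsilon>0$, put
$$\mu(\sigma):=\mu_0+\sum_{i=1}^\delta\sigma_i\varepsilon^i\beta_{j_i},\qquad\mu_+:=\mu(1,\dots,1).$$
If one of our linear forms does not vanish on $U_0$, its sign at $\mu(\sigma)$ is independent of $\sigma$. Otherwise its sign is $\pm\sigma_i$, where $i$ is the first index for which it is non-zero on $\beta_{j_i}$.

Thus $\epsilon_{U,J}(\mu(\sigma))$ is $\pm$ a product of at most $\delta$ of the $\sigma_i$. Its average against $\sigma_1\cdots\sigma_\delta$ is zero unless it equals $\pm\sigma_1\cdots\sigma_\delta$. In that case the average is $\epsilon_{U,J}(\mu_+)$, and all $\delta$ forms $\mu_j^{U,J}$ vanish on $U_0$. Their common kernel is $U$, so $U=U_0$. Let $\mathcal J$ be the set of those $J$ for which the pair $(U_0,J)$ survives the averaging. It contains $J_0$.

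For $J\in\mathcal J$, put
$$D_J:=\{v\in\Lambda_\R:(\mu_+)_j^{U_0,J}\langle\beta_j,v\rangle>0\text{ for all }j\in J\}.$$
Normalize $dv$ so that $\Lambda$ has covolume one. For each term of \eqref{eq:symbol}, the cone $D_J\cap O$ is simplicial and
$$\frac{\epsilon_{U_0,J}(\mu_+)}{|\det B|\prod_{j\in B}\omega^B_j}=\int_{D_J\cap O}e^{-\langle\omega,v\rangle}\,dv.$$
Since $F_{C_0}$ is polarized, the form $\mu_++T\xi_{C_0}$ is positive on the closures of all these cones, away from $0$, once $T$ is large. We may therefore apply Lemma \ref{lem:laplace} to the negligible function $2^{-\delta}\sum_\sigma\sigma_1\cdots\sigma_\delta\,\Phi_{\mu(\sigma)}$. It gives, almost everywhere,
$$\Big(\sum_{J\in\mathcal J}\one[v\in D_J]\Big)\sum_{\text{terms with class }g,\ U=U_0}(pQ)\Big(\frac{-v}{2\pi i}\Big)\one[v\in O]=0.$$
The open set $\mathcal C\cap D_{J_0}$ is non-empty, because the $\beta_j$ $(j\in J_0)$ are independent modulo $U_0$. On this set the first factor is positive, and the second is a non-zero polynomial by \eqref{eq:symbol}. This is a contradiction.
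\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Let $k=n-c(X)$ and $F=Q^{m-1}F_X\in\F_k$. The continuation and the lower bound for every $z$ follow from \eqref{eq:complete} and Theorem \ref{thm:lattice}(a).

Write $F_X\equiv\sum F_C$ as in Lemma \ref{lem:normal}. By Proposition \ref{prop:degree}, some $QF_C$ is non-zero. Then $Q^mF_C\ne0$, so $QF\notin\F_{k-1}$. Theorem \ref{thm:lattice}(c) provides a polynomial $f$ such that $Z(fF,t)$ has order exactly $c(X)$. Since $m$ is odd, $Q^mF_X|Q|^{-t}$ is $W$-invariant. So averaging $f$ over $W$ does not change $Z(fF,t)$. The average is given by a Casimir operator $z$, and \eqref{eq:complete} shows that $\zeta_X(s;z)$ has order $c(X)$ at $s=-m$.
\end{proof}

\end{document}
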